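# What Discrete Lagrangian Descriptors Detect in Unbounded Maps

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine which phase space structures are revealed by the gradient of the variable iteration number Discrete Lagrangian Descriptor. For every Hénon map, we prove that the total variation of the forward descriptor on a disc has an exact exponential growth rate, for all but countably many radii. This rate is the supremum of the entropies of the horseshoes whose stable manifolds meet the disc. Exponential growth therefore occurs exactly on the closure of these manifolds, and the backward descriptor does the same for unstable manifolds. No hyperbolicity or area preservation is assumed, and a version of the result holds for analytic open maps of the plane. We also show that the usual criterion, which identifies invariant manifolds with points of non-differentiability, fails for the Hénon map.

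## 1. Introduction

Lagrangian Descriptors (LDs) are scalar fields obtained by accumulating a positive quantity along trajectories. They originated in the study of geophysical transport [1], and have since become a common way of drawing invariant manifolds in fluid mechanics and chemical reaction dynamics [2].

Discrete Lagrangian Descriptors (DLDs) were introduced by Lopesino et al. [3]. For unbounded maps, García-Garrido [4] proposed stopping each orbit when it leaves an interaction region. He showed numerically that the gradient of the resulting variable iteration number descriptor (VIN-DLD) reveals the chaotic saddle and the strange attractor of the Hénon map. Other treatments of escaping orbits appear in [5, 6]. Derivatives and differences of LDs have also been developed into chaos indicators [7, 8, 9], on the basis of simulations and linearized arguments.

The theory is much less developed than the applications. The justification in [4] is that invariant manifolds lie where the descriptor is non-differentiable. In [3] this is established for a single saddle in adapted coordinates, and already for a rotated linear saddle the singular lines only approach the manifolds. Ruiz-Herrera [10] gave flows for which LD plots are misleading. We know of no previous theorem identifying the set that the descriptor detects in a nonlinear chaotic map.

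The goal of this paper is to provide one. We replace non-differentiability by the growth rate of the integrated gradient, and we compute this rate locally. Two things must be proved. The cusps of the $p$-norm and the jumps caused by stopping must not produce exponential growth in the wrong place. The terms of the descriptor must not cancel in the right place.

The link between entropy and the growth of lengths or tangent maps is due to Yomdin [11] and Newhouse [12]; see [13, 14] for global integral formulas. De Carvalho and Paternain [15] related continua that carry entropy to the invariant manifolds of Katok's horseshoes. Our Lemma 8 is a quantitative statement of that kind, and it uses the quadrilaterals of Buzzi, Crovisier and Sarig [16].

Section 2 fixes the setting. Section 3 states and proves the results and applies them to the parameters studied in [4]. Section 4 gives the conclusions.

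## 2. The Variation of the Variable Iteration Number Descriptor

Let $f$ be a $C^\infty$ diffeomorphism of $\mathbb R^2$, and let $p\in(0,1]$. Write
$$u=(u_1,u_2)=f-\mathrm{id},\qquad \varphi=|u_1|^p+|u_2|^p .$$
The interaction region is a closed disc $\mathcal R$, and $\Lambda=\bigcap_{n\in\mathbb Z}f^n(\mathcal R)$ is the set of orbits that stay in it. We assume throughout that escape is final and that $\mathcal R$ is large enough:

* **(H1)** If $z$ and $f^n(z)$ lie in $\mathcal R$, with $n\ge1$, then so does $f^i(z)$ for $0\le i\le n$.
* **(H2)** $\Lambda\subset\operatorname{int}\mathcal R$.

Both conditions are symmetric in $f$ and $f^{-1}$. Under (H1), the forward VIN-DLD of [4] is
$$\mathcal D_N^+(z)=\sum_{i=0}^{N-1}\mathbf 1_{\mathcal R}\big(f^{i+1}z\big)\,\varphi\big(f^iz\big),\qquad z\in\mathcal R. \tag{1}$$
The backward descriptor $\mathcal D_N^-$ is the forward descriptor of $f^{-1}$.

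We will see that $\mathcal D_N^+$ has bounded variation. For an open disc $U\subset\mathcal R$, put
$$G_N(U)=\int_U|\nabla\mathcal D_N^+|\,dz ,$$
using the ordinary gradient, which exists almost everywhere. Let $V_N(U)$ be the total variation of $\mathcal D_N^+$ on $U$. It equals $G_N(U)$ plus the integral of the jump heights along the curves of discontinuity, so $G_N\le V_N$.

A *horseshoe* is a transitive, locally maximal hyperbolic Cantor set $\Gamma$. We write $h(\Gamma)>0$ for its topological entropy and $W^s(\Gamma)$ for the union of its stable manifolds. Define
$$h^s(U)=\sup\{h(\Gamma):\ \Gamma\subset\mathcal R\text{ a horseshoe},\ W^s(\Gamma)\cap U\ne\emptyset\},$$
with $\sup\emptyset=0$. Define $h^u(U)$ in the same way with unstable manifolds. For $\theta\ge0$, let $\mathcal W_\theta$ be the union of the sets $W^s(\Gamma)$ over horseshoes $\Gamma\subset\mathcal R$ with $h(\Gamma)>\theta$.

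By a *Hénon map* we mean
$$f(x,y)=(P(x)+By,\;x),\qquad B\neq0,$$
where $P$ is a real polynomial of degree at least 2. The case in [4] is $P(x)=A-x^2$. Exchanging $x$ and $y$ conjugates $f^{-1}$ to another Hénon map.

For these maps we take $\mathcal R$ centered at the origin, with radius $r\ge\sqrt2\,r_0$. Here $r_0>0$ is chosen so that $|P(x)|\ge(2+2|B|)|x|$ for all complex $x$ with $|x|\ge r_0$. The following standard estimates are then immediate, also for complex points:

* **(E+)** If $|x|\ge\max(|y|,r_0)$, the image $(x',x)$ of $(x,y)$ satisfies $|x'|\ge2|x|$.
* **(E−)** If $|y|\ge\max(|x|,r_0)$, the preimage $(y,y')$ satisfies $|y'|\ge2|y|$.

Hence bounded orbits lie in the square $\max(|x|,|y|)<r_0$, which gives (H2).

To check (H1), suppose that $(x,y)\in\mathcal R$ and $(x',x)\notin\mathcal R$. If $|x'|<|x|$, then $|x|>r/\sqrt2>|y|$, which contradicts (E+). So $|x'|\ge|x|$ and $|x'|>r_0$. By (E+), the norm of the orbit increases from then on.

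For $P=A-x^2$ one can take $r_0=1+|B|+\sqrt{(1+|B|)^2+|A|}$. The radius $r=100$ is therefore admissible in all the examples of [4].

## 3. Results

We state the results for $\mathcal D_N^+$. Applied to $f^{-1}$, they hold for $\mathcal D_N^-$ with unstable manifolds in place of stable ones. We write $\log^+=\max(\log,0)$, and $B(z,\rho)$ for an open disc.

**Theorem 1.** *Let $U,U'$ be open discs with $\overline U\subset U'\subset\mathcal R$.*

*(a) For every $C^\infty$ diffeomorphism satisfying (H1) and (H2),*
$$\limsup_{N\to\infty}\tfrac1N\log^+V_N(U)\le h^s(U').$$

*(b) If in addition $f$ is real analytic and $\det(Df-I)\not\equiv0$, then*
$$\liminf_{N\to\infty}\tfrac1N\log^+\max\{G_N(U),G_{N+1}(U)\}\ge h^s(U).$$

*(c) For every Hénon map,*
$$\liminf_{N\to\infty}\tfrac1N\log^+G_N(U)\ge h^s(U).$$

The function $\rho\mapsto h^s(B(z,\rho))$ is monotone, so it has at most countably many discontinuities. Thus, for a Hénon map, any $z$, and all but countably many $\rho$ with $U=B(z,\rho)\subset\mathcal R$,
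$$\boxed{\ \lim_{N\to\infty}\tfrac1N\log^+G_N(U)=\lim_{N\to\infty}\tfrac1N\log^+V_N(U)=h^s(U).\ } \tag{2}$$
The rate depends neither on $p$ nor on the admissible radius $r$.

**Corollary 2.** *Let $f$ be a Hénon map.*

*(i) Detection. A point $z\in\operatorname{int}\mathcal R$ lies in $\overline{\mathcal W_0}$ if and only if $G_N$ grows exponentially on every disc about $z$. Otherwise $V_N$ is subexponential on some disc about $z$.*

*(ii) Concentration. Suppose that $h=h_{\rm top}(f|_\Lambda)>0$, and let $U$ be a disc with $\Lambda\subset U$ and $\overline U\subset\operatorname{int}\mathcal R$. Then $G_N(U)$ and $V_N(U)$ are both $e^{N(h+o(1))}$. If $0\le\theta<h$, a compact subset of $U$ disjoint from $\overline{\mathcal W_\theta}$ carries at most a fraction $e^{-N(h-\theta-o(1))}$ of either quantity.*

*(iii) Extraction. Fix $\theta>\theta'\ge0$, $\rho>\varepsilon>0$, and a compact set $Z$ whose $(\rho+\varepsilon)$-neighborhood lies in $\mathcal R$. For all large $N$ and all $z\in Z$,*
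$$\operatorname{dist}(z,\mathcal W_\theta)<\rho-\varepsilon\ \Longrightarrow\ G_N(B(z,\rho))>e^{\theta N},$$
$$\operatorname{dist}(z,\mathcal W_{\theta'})>\rho+\varepsilon\ \Longrightarrow\ V_N(B(z,\rho))<e^{\theta N}.$$

The corollary also holds in the setting of Theorem 1(b), with the larger of two consecutive values in place of $G_N$ and $V_N$. By the Smale–Birkhoff theorem, for a Hénon map $\overline{\mathcal W_0}$ is the closure of the stable manifolds of all saddle orbits that have a transverse homoclinic point.

Saddles without homoclinic points carry no entropy, but they also leave a sharp trace.

**Proposition 3.** *Let $q$ be any saddle periodic point of a Hénon map. Let $\gamma$ be a segment crossing $W^s(q)$ transversally at $z\in\operatorname{int}\mathcal R$. There are $c,C>0$ and $\kappa\in(0,1)$ such that, for all large $N$, the oscillation of $\mathcal D_N^+$ on $\gamma\cap B(z,C\kappa^N)$ is at least $c$.*

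These statements cannot be replaced by the criterion of non-differentiability.

**Proposition 4.** *(a) For every Hénon map, every saddle periodic point $q$ and every $N$, the function $\mathcal D_N^+$ is real analytic at all but countably many points of $W^s(q)\cap\operatorname{int}\mathcal R$.*

*(b) Let $P=A-x^2$, with $(A,B)$ close to $(3/2,0)$ and $B\neq0$. There is a horseshoe with a fixed neighborhood on which $\mathcal D_N^+$ is real analytic for all $N$ and all $p$.*

In case (b) the singular features do not even accumulate on the horseshoe, whereas Theorem 1 detects it.

### 3.1 Cusps and jumps

The first lemma shows that the cusps of the $p$-norm have bounded cost. It is a special case of results of Ghisi and Gobbino [17], and we give a direct proof.

**Lemma 5.** *Let $s>1/p$ be an integer and let $\|g\|_{C^s[0,1]}\le K$. Then $|g|^p$ is absolutely continuous, and its variation is at most $C(p,s)K^p$.*

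*Proof.* By scaling, take $K=1$. Let $\tau=2^{-j}$ with $j\ge0$. Cut $[0,1]$ into at most $2\tau^{-1/s}$ intervals of length at most $\tau^{1/s}$.

On each interval, $g=T+E$, where $T$ is a Taylor polynomial of degree less than $s$, $|E|\le\tau$ and $\int|E'|\le\tau$. Since $T$ has fewer than $s$ intervals of monotonicity, on this interval
$$\int_{|g|\le\tau}|g'|\le\int_{|T|\le2\tau}|T'|+\tau\le4s\tau .$$
Summing over the intervals gives $\int_{|g|\le\tau}|g'|\le8s\,\tau^{1-1/s}$. Therefore
$$\int_{g\ne0}p|g|^{p-1}|g'|\le16s\sum_{j\ge0}2^{-j(p-1/s)}<\infty .$$
As $\tau\to0$, the Lipschitz functions $\max(|g|,\tau)^p$ converge uniformly to $|g|^p$, and their derivatives converge in $L^1$. ∎

In particular, each $\varphi\circ f^i$ is continuous and belongs to $W^{1,1}_{\rm loc}$. The sets $f^{-i}(\mathcal R)$ have smooth boundary, so $\mathcal D_N^+$ has bounded variation. The product rule applied to (1) gives
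$$V_N(U)\le\sum_{i=0}^{N-1}\left[\int_{U\cap f^{-i-1}\mathcal R}|\nabla(\varphi\circ f^i)|\,dz+\max_{\mathcal R}\varphi\cdot\operatorname{length}\big(U\cap f^{-i-1}\partial\mathcal R\big)\right]. \tag{3}$$

Next we need Yomdin's lemma [11] for curves. The use of interpolation in its proof follows Burguet [18].

**Lemma 6.** *For every $\delta>0$ there are an integer $s>1/p$ and $\varepsilon>0$ with the following property. Let $\sigma:[0,1]\to\mathbb R^2$ have $C^s$ norm at most $K$, and let $z\in\mathcal R\cap f^{-n}\mathcal R$. Then the set*
$$\{t:\ |f^i\sigma(t)-f^iz|\le\varepsilon\ \text{ for }0\le i\le n\}$$
*is covered by at most $Ce^{\delta n}$ intervals $\vartheta([0,1])$, with $\vartheta$ affine and $\|f^n\circ\sigma\circ\vartheta\|_{C^s}\le C$. The constant $C$ depends on $\delta$ and $K$, but not on $n$, $z$ or $\sigma$.*

*Proof.* Let $L\ge1$ bound $\|Df\|$ on the 1-neighborhood of $\mathcal R$. Fix $s$ and $m$, and put $F=f^m$. Call a curve *short* if its derivatives of orders $1,\dots,s$ are at most $\varepsilon$. Whenever we cut a curve, we reparametrize the pieces affinely by $[0,1]$.

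Suppose that a short curve $\sigma$ passes within $\varepsilon$ of a point $w\in\mathcal R\cap F^{-1}\mathcal R$. If $\varepsilon$ is small in terms of $s$ and $m$, the first $m$ images of $\sigma$ stay in the 1-neighborhood of $\mathcal R$. The chain rule then gives
$$\|(F\circ\sigma)^{(s)}\|\le L^m\varepsilon+C_{s,m}\varepsilon^2\le2L^m\varepsilon .$$

Cut $F\circ\sigma$ into $\lceil(2L^m)^{1/s}\rceil$ equal pieces. Each piece has $s$-th derivative at most $\varepsilon$, so it is within $\varepsilon$ of its Taylor polynomial $T$ of degree $s-1$. The set $\{|T-F(w)|\le2\varepsilon\}$ consists of at most $s$ intervals. It contains every parameter at which the piece is within $\varepsilon$ of $F(w)$.

On each of these intervals, the curve is within $3\varepsilon$ of $F(w)$ and has $s$-th derivative at most $\varepsilon$. By the Landau–Kolmogorov inequality, the intermediate derivatives are at most a constant times $\varepsilon$, the constant depending only on $s$. A bounded number of further cuts gives short curves.

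One step of $F$ thus multiplies the number of short pieces by at most $c_sL^{m/s}$, with $c_s$ depending only on $s$. Choose $s>1/p$ with $(\log L)/s<\delta/2$, and then $m$ with $(\log c_s)/m<\delta/2$. Cut the initial curve into short pieces and perform $\lfloor n/m\rfloor$ steps, discarding pieces that miss the given set. The remaining iterates, fewer than $m$, only change $C$. ∎

Put $X=\overline U$ and $X_n=X\cap f^{-n}\mathcal R$. Let $\mathcal N(n,\varepsilon)$ be the largest size of an $(n,\varepsilon)$-separated subset of $X_n$, meaning that any two of its points are more than $\varepsilon$ apart at some time in $[0,n]$. By maximality, $X_n$ is covered by $\mathcal N(n,\varepsilon)$ sets of the form $\{w:|f^iw-f^iz|\le\varepsilon,\ 0\le i\le n\}$ with $z\in X_n$.

Consider the integral in (3). On each horizontal or vertical chord of $U$, Lemma 6 covers the points of $X_i$ by at most $Ce^{\delta i}\mathcal N(i,\varepsilon)$ intervals. By Lemma 5, applied to $u_1\circ f^i\circ\sigma\circ\vartheta$ and $u_2\circ f^i\circ\sigma\circ\vartheta$, the variation of $\varphi\circ f^i$ on each interval is bounded by a constant. Fubini's theorem bounds the integral by $Ce^{\delta i}\mathcal N(i,\varepsilon)$.

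For the length in (3), note that $U\cap f^{-i-1}\partial\mathcal R\subset X_{i+1}$. Read the orbit segments backwards, and apply Lemma 6 to $f^{-1}$ and the curve $\partial\mathcal R$. This bounds the length by $Ce^{\delta i}\mathcal N(i+1,\varepsilon)$.

Hence for every $\delta>0$ there are $\varepsilon,C>0$ such that
$$V_N(U)\le C\sum_{n=0}^{N}e^{\delta n}\,\mathcal N(n,\varepsilon)\qquad\text{for all }N. \tag{4}$$

### 3.2 No false detections

We use two known facts about an ergodic measure $\nu$ on $\Lambda$ with entropy $h(\nu)>0$. Such a measure has no atoms, and it is hyperbolic of saddle type by Ruelle's inequality.

**(P) Pesin's theorem** [19, Supplement]. Almost every $y$ has injectively immersed stable and unstable curves $W^s(y)$ and $W^u(y)$. Two stable curves are equal or disjoint, and likewise for unstable curves. There are compact sets (Pesin blocks) whose union has full measure, on which local arcs $W^s_{\rm loc}(y)$ and $W^u_{\rm loc}(y)$ vary continuously in the $C^1$ topology and cross transversally at $y$. The diameters of $f^nW^s_{\rm loc}(y)$ and $f^{-n}W^u_{\rm loc}(y)$ tend to zero.

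**(K) Katok's theorem** [20; 19, Supplement; 21; 16, §2]. For every $\delta>0$, every neighborhood of $\operatorname{supp}\nu$ contains a horseshoe $\Gamma$ with $h(\Gamma)>h(\nu)-\delta$ that is homoclinically related to $\nu$. In particular, by the inclination lemma, $W^s(y)\subset\overline{W^s(\Gamma)}$ for $\nu$-almost every $y$.

These results are usually stated on closed surfaces. The local manifolds, the horseshoe and the connecting orbits are all constructed in an arbitrarily small neighborhood of $\operatorname{supp}\nu$, so they apply to compactly supported measures in the plane.

Call a bounded open set $Q$ *sealed* if $f^n(X)\cap\partial Q=\emptyset$ for all large $n$. Since $X$ is connected, for each large $n$ the set $f^n(X)$ is then either contained in $Q$ or disjoint from it.

**Lemma 7.** *If $\nu$ is ergodic on $\Lambda$ and $h(\nu)>h^s(U')$, then $\nu$-almost every point has arbitrarily small sealed neighborhoods.*

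*Proof.* By (K) and (H2), choose $\Gamma\subset\mathcal R$ with $h(\Gamma)>h^s(U')$. The open set $U'$ misses $W^s(\Gamma)$, and hence its closure. So there is an invariant set $Y\subset\operatorname{supp}\nu$ of full measure with $W^s(y)\cap U'=\emptyset$ for all $y\in Y$. In particular, $U'$ misses $\overline Y=\operatorname{supp}\nu$.

Let $y\in Y$. By invariance, $f^n(X)$ never meets $W^s(y)$. The arcs $f^{-n}W^u_{\rm loc}(y)$ meet $\operatorname{supp}\nu$ and their diameters tend to zero, while $X$ is at a positive distance from $\operatorname{supp}\nu$. So $f^n(X)$ misses $W^u_{\rm loc}(y)$ for large $n$. Thus a bounded open set is sealed if its boundary lies in finitely many local manifolds of points of $Y$.

By (P), up to a null set, $Y$ is a countable union of compact sets $Y'$ of the following kind. In suitable affine coordinates $(a,b)$, we have $Y'\subset(-\rho/2,\rho/2)^2$. The local manifolds of each $y\in Y'$ contain graphs through $y$,
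$$a=\sigma_y(b),\quad |b|\le\rho,\qquad\text{and}\qquad b=\upsilon_y(a),\quad |a|\le\rho,$$
which are $\tfrac14$-Lipschitz and depend continuously on $y$.

The stable graphs are equal or disjoint, so they are ordered by $\sigma_y(0)$. Each has measure zero, because its forward images have equal measure and shrinking diameter, and $\nu$ has no atoms. A subset of $\mathbb R$ has only countably many points on which it does not accumulate from both sides. By compactness of $Y'$, for almost every $x\in Y'$ the graph $\sigma_x$ is therefore a uniform limit of stable graphs from the left and from the right. The same holds for $\upsilon_x$, from above and below.

Choose four such graphs within $\tau$ of those of $x$, one on each side. The region between them is an open neighborhood of $x$. By the Lipschitz bound, its points differ from $x$ by at most $4\tau/3$ in each coordinate. For small $\tau$ its boundary lies in the four graphs, so it is sealed. ∎

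**Lemma 8.** *For every $\varepsilon>0$, $\ \limsup_n\frac1n\log^+\mathcal N(n,\varepsilon)\le h^s(U')$.*

*Proof.* We adapt Misiurewicz's proof of the variational principle [19, §4.5]. Write $h=h^s(U')$. We may assume that every $X_n$ is nonempty.

For a finite measure $\lambda$ of mass $|\lambda|$ and a finite partition $\mathcal Q$, put
$$H(\lambda,\mathcal Q)=-\sum_{C\in\mathcal Q}\lambda(C)\log\frac{\lambda(C)}{|\lambda|}.$$
Then $0\le H(\lambda,\mathcal Q)\le|\lambda|\log\#\mathcal Q$, and
$$0\le H(\lambda+\lambda',\mathcal Q)-H(\lambda,\mathcal Q)-H(\lambda',\mathcal Q)\le(|\lambda|+|\lambda'|)\log2. \tag{5}$$
In particular, $H$ is monotone in $\lambda$.

Let $\nu_n$ be the uniform probability on a largest $(n,\varepsilon)$-separated subset of $X_n$. Pass to a subsequence that realizes the upper limit and along which
$$\frac1n\sum_{i<n}f^i_*\nu_n\to\mu .$$
The measure $\mu$ is invariant and carried by $\mathcal R$, hence by $\Lambda$.

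Take a finite partition $\mathcal P$ of the plane with $\mu$-null boundaries, consisting of $\mathbb R^2\setminus\mathcal R$ and of sets of diameter less than $\varepsilon$. Write $\mathcal P^m=\bigvee_{i<m}f^{-i}\mathcal P$. Then $\log\mathcal N(n,\varepsilon)=H(\nu_n,\mathcal P^{n+1})$. Split $[0,n]$ into blocks of length $m$ and average over the $m$ possible offsets. This gives
$$m\log\mathcal N(n,\varepsilon)\le\sum_{i<n}H(f^i_*\nu_n,\mathcal P^m)+O_m(1). \tag{6}$$

Write $\mu=\mu_{\rm lo}+\mu_{\rm hi}$, collecting the ergodic components of entropy at most $h$ and greater than $h$, respectively. Given $\delta>0$, choose $m$ such that
$$H(\mu_{\rm lo},\mathcal P^m)\le m(h+\delta),\qquad \log2\le m\delta .$$

Consider the union of all sealed open sets that are contained in an atom of $\mathcal P^m$. By Lemma 7, applied to the ergodic components, this open set has full $\mu_{\rm hi}$-measure. Choose finitely many of these sets whose union $\Omega$ satisfies
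$$\mu_{\rm hi}(\mathbb R^2\setminus\Omega)\log\#\mathcal P\le\delta .$$

For every large $i$ there are two possibilities. Either $f^i(X)$ lies in one atom of $\mathcal P^m$, and the $i$-th term of (6) vanishes, or $f^i(X)$ misses $\Omega$. Let $\beta_n$ be $1/n$ times the sum of $f^i_*\nu_n$ over the times $i<n$ at which $f^i(X)$ misses $\Omega$. By (5), the right side of (6) is at most $nH(\beta_n,\mathcal P^m)+O(1)$.

Along a further subsequence, $\beta_n\to\beta\le\mu$. The boundaries of $\mathcal P^m$ are $\beta$-null, so $H(\beta_n,\mathcal P^m)\to H(\beta,\mathcal P^m)$. Since $\Omega$ is open, $\beta(\Omega)=0$, and hence
$$\beta\le\mu_{\rm lo}+\mu_{\rm hi}|_{\mathbb R^2\setminus\Omega}.$$
Now (5) gives $H(\beta,\mathcal P^m)\le m(h+3\delta)$. Divide (6) by $mn$, let $n\to\infty$, and then let $\delta\to0$. ∎

Inequality (4) and Lemma 8 prove **Theorem 1(a)**.

### 3.3 No missed manifolds

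Let $\Gamma\subset\mathcal R$ be a horseshoe with $W^s(\Gamma)\cap U\ne\emptyset$. Decompose it as $\Gamma=\Gamma_0\cup\dots\cup\Gamma_{k-1}$, where $f(\Gamma_j)=\Gamma_{j+1\bmod k}$ and $f^k$ is mixing on each piece. Number the pieces so that $W^s(\Gamma_0)$ meets $U$. Let $W^s_\rho$ and $W^u_\rho$ denote local manifolds of radius $\rho$ in an adapted metric.

**Lemma 9.** *There are a rectangle in $U$, foliated by parallel segments $\gamma$, and constants $C,\rho>0$ and $\kappa\in(0,1)$, with the following property. Given a periodic point $q\in\Gamma_j$ and $\eta>0$, there is $c>0$ such that, for all large $N\equiv j\pmod k$, every $\gamma$ contains at least $ce^{Nh(\Gamma)}$ disjoint arcs $J$ satisfying:*

*(i) $f^N(J)\subset\operatorname{int}\mathcal R$, and $\operatorname{diam}f^i(J)\le C\kappa^{N-i}$ for $0\le i\le N$;*

*(ii) every point of $W^u_\rho(q)$ is within $\eta$ of $f^N(J)$.*

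*Proof.* Fix a Markov partition of $\Gamma$ into disjoint closed sets. Take $\rho$ small compared with their mutual distances and with $\operatorname{dist}(\Gamma,\partial\mathcal R)$. An arc is *unstable* if it is tangent to a thin invariant unstable cone field near $\Gamma$. It *crosses at* $x\in\Gamma$ if it has length $4\rho$ and its midpoint lies in $W^s_\rho(x)$.

We use two standard consequences of the graph transform [19, §§6.2, 6.4].

* **(A)** For each $n$, an unstable arc crossing at $x$ contains a subarc $I$ around its midpoint such that $f^n(I)$ is an unstable arc crossing at $f^nx$. For $0\le i\le n$, the arc $f^i(I)$ has length at most $4\rho\kappa^{n-i}$ and lies within $3\rho$ of $f^ix$.
* **(B)** Given $q$ and $\eta$, there is $T$ such that, whenever an unstable arc crosses at $f^{-T}q$, the arc $f^T(I)$ given by (A) passes within $\eta$ of every point of $W^u_\rho(q)$. This is the inclination lemma.

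Take a segment in $U$ that crosses $W^s(\Gamma_0)$ transversally. For some $n_0$, its $n_0$-th image contains an unstable arc extending a length $3\rho$ on both sides of a point of $W^s_{\rho/4}(x_0)$, with $x_0\in\Gamma_{n_0\bmod k}$. By transversality, there is a cylinder $\mathcal C\subset\Gamma$ about $x_0$ with the following property. For every nearby parallel segment $\gamma$ and every $x\in\mathcal C$, the curve $f^{n_0}(\gamma)$ contains an unstable arc crossing at $x$, with midpoint in $W^s_{\rho/2}(x)$.

Put $n=N-n_0$, and consider the points $x\in\mathcal C$ with
$$f^{n-T}x\in W^s_{\rho/2}(f^{-T}q).$$
Both conditions can be ensured by prescribing the itinerary of $x$ outside a window in $[0,n]$, whose length differs from $n$ by a constant. Because $N\equiv j\pmod k$, the Perron–Frobenius theorem gives at least $ce^{Nh(\Gamma)}$ admissible ways to fill the window when $N$ is large.

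For each such $x$, apply (A) for $n$ steps and pull the resulting subarc back to an arc $J\subset\gamma$. Property (ii) follows from (B). Property (i) follows from (A) for $i\ge n_0$. For $i<n_0$, it follows because the arcs lie in $\mathcal R$ by (H1), and $Df^{-1}$ is bounded there. Finally, two different itineraries place the arcs near different Markov sets at some time, so the arcs are disjoint. ∎

For a saddle periodic point $q$ and points $a,b\in W^u(q)$, define
$$\Delta(a,b)=\sum_{i\ge1}\big[\varphi(f^{-i}a)-\varphi(f^{-i}b)\big].$$
The series converges geometrically, because $\varphi$ is $p$-Hölder on compact sets. It satisfies
$$\Delta(fa,fb)-\Delta(a,b)=\varphi(a)-\varphi(b). \tag{7}$$
Call $q$ *visible* if, for every $\rho>0$, there are $a,b\in W^u_\rho(q)$ with $\Delta(a,b)\ne0$.

**Lemma 10.** *If $\Gamma_j$ contains a visible periodic point, then $G_N(U)\ge c\,e^{Nh(\Gamma)}$ for some $c>0$ and all large $N\equiv j\pmod k$.*

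*Proof.* Let $q$ be this point, and fix $a,b\in W^u_\rho(q)$ with $\Delta=\Delta(a,b)\neq0$. For an arc $J$ from Lemma 9, choose $a',b'\in f^N(J)$ within $\eta$ of $a$ and $b$. By (i) and (H1), no orbit starting near $J$ is stopped before time $N$. Therefore
$$\mathcal D_N^+(f^{-N}a')-\mathcal D_N^+(f^{-N}b')=\sum_{i=1}^N\big[\varphi(f^{-i}a')-\varphi(f^{-i}b')\big].$$
By (i), the $i$-th term is at most $C'\kappa^{pi}$ in absolute value, uniformly in $\eta$, $N$ and $J$.

Choose $M$ so that the terms with $i>M$, in this sum and in $\Delta$, contribute at most $|\Delta|/8$ each. Then choose $\eta$ so that the sums of the first $M$ terms differ by at most $|\Delta|/4$. For $N\geq M$, the descriptor changes by at least $|\Delta|/2$ along $J$.

The descriptor is absolutely continuous on $J$ by Lemma 5. Sum over the disjoint arcs and integrate over the parallel segments. ∎

It remains to rule out cancellation. For Hénon maps we do this by following the unstable manifold to infinity in $\mathbb C^2$.

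**Lemma 11.** *Every saddle periodic point of a Hénon map is visible.*

*Proof.* Suppose that $q$ has period $\ell$ and is not visible. By (7), the function $S=\sum_{i=0}^{\ell-1}\varphi\circ f^i$ equals a constant $c$ on a small unstable arc about $q$.

Let $\psi:\mathbb C\to\mathbb C^2$ be the Poincaré parametrization of the unstable manifold. It is entire, nonconstant and real on $\mathbb R$. It satisfies $\psi(0)=q$ and $f^\ell\psi(t)=\psi(\lambda t)$, where $\lambda$ is the unstable eigenvalue. Write
$$f^i\psi(t)=(x_i(t),x_{i-1}(t)),\qquad v_i=x_i-x_{i-1}.$$
For small real $t$,
$$|v_0|^p+2\sum_{i=1}^{\ell-1}|v_i|^p+|v_\ell|^p=c .$$

Discard any $v_i$ that vanishes identically, and choose a real interval on which the others have no zeros. There each $|v_i|^p$ is a holomorphic branch of $(\pm v_i)^p$. Continue the identity along paths in $\mathbb C$ that avoid the discrete set of zeros. Every branch has modulus $|v_i(t)|^p$. By the triangle inequality and continuity,
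$$|v_\ell(t)|^p\le c+2\sum_{i=0}^{\ell-1}|v_i(t)|^p\qquad\text{for all }t\in\mathbb C. \tag{8}$$

The backward orbit of each $\psi(t)$ is bounded, so (E−) gives $|x_{-1}|<\max(|x_0|,r_0)$. By Liouville's theorem, $x_0$ is unbounded. Take a sequence of $t$ along which $|x_0|\to\infty$. Since $x_{i+1}=P(x_i)+Bx_{i-1}$ and $\deg P\ge2$, induction gives
$$|x_{i+1}|/|x_i|\to\infty\qquad\text{for each }i\ge0. \tag{9}$$
Then $|v_\ell|\to\infty$, and $v_i=o(|v_\ell|)$ for $0\le i<\ell$. This contradicts (8). ∎

Lemmas 10 and 11 give $G_N(U)\ge ce^{Nh(\Gamma)}$ for all large $N$. Taking the supremum over $\Gamma$ proves **Theorem 1(c)**.

**Lemma 12.** *If $f$ is real analytic and $\det Du\not\equiv0$, then each $\Gamma_j$ contains a periodic point $q$ such that $q$ or $f(q)$ is visible.*

*Proof.* We start with an observation. If $q\in\Gamma$ is periodic, infinitely many disjoint arcs of $W^u(q)$ accumulate on $W^u_{\rm loc}(q)$. Suppose that an analytic function defined on a neighborhood of $q$ vanishes at all points of $W^u(q)$ in that neighborhood. Its zeros then accumulate on every short transversal, so it vanishes identically near $q$.

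Suppose that $u_1u_2$ vanished on $\Gamma_j$. The unstable manifold of a periodic point of $\Gamma_j$ is an analytic curve containing a Cantor subset of $\Gamma_j$, so $u_1u_2$ would vanish on that whole curve. The observation would give $u_1\equiv0$ or $u_2\equiv0$, contrary to $\det Du\not\equiv0$. Since periodic points are dense, there is a periodic $q\in\Gamma_j$ with $u_1(q)u_2(q)\ne0$.

Suppose that neither $q$ nor $f(q)$ is visible. By (7), $\varphi$ equals a constant $c>0$ on an unstable arc about $q$. Parametrize $W^u(q)$ analytically by $\psi:\mathbb R\to\mathbb R^2$, with $\psi(0)=q$, and put $g_i=u_i\circ\psi$. We claim that for every $t\in\mathbb R$, and some choice of signs,
$$\pm|g_1(t)|^p\pm|g_2(t)|^p=c. \tag{10}$$

The zeros of $g_1g_2$ are isolated, and (10) propagates by analyticity between consecutive zeros. Suppose it holds on one side of a zero $t_0$ of $g_1$, of order $d$. Then $g_2(t_0)\ne0$, because $c>0$. So on that side $|g_1|^p$ agrees with a function $w$ that is analytic at $t_0$. This forces $dp$ to be an integer, and then $|g_1|^p=\pm w$ on the other side. Thus (10) continues across $t_0$. Zeros of $g_2$ are treated in the same way, and the claim follows.

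In a small planar neighborhood of $q$, the numbers $|u_1|^p$ and $|u_2|^p$ are close to positive numbers with sum $c$. Only the signs $(+,+)$ can occur there. Hence $\varphi=c$ at all points of $W^u(q)$ in that neighborhood. By the observation, $\varphi\equiv c$ near $q$.

Now $\nabla\varphi$ is $Du^{\mathsf T}$ applied to a nonzero vector. So $\det Du$ vanishes near $q$, and therefore everywhere. This is a contradiction. ∎

By Lemmas 10 and 12, for every large $N$ at least one of $G_N(U)$ and $G_{N+1}(U)$ exceeds $ce^{Nh(\Gamma)}$. This proves **Theorem 1(b)**.

*Proof of Corollary 2.* An open disc meets $\mathcal W_\theta$ exactly when $h^s>\theta$ on it. This gives (i).

For (ii), the variational principle and (K) give $h^s(U)=h^s(\operatorname{int}\mathcal R)=h$. Cover the compact set by finitely many discs whose doubles lie in $\mathcal R$ and miss $\mathcal W_\theta$, and apply Theorem 1(a) to each.

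For (iii), take a finite $\varepsilon/4$-net in $Z$. If $w$ is a net point within $\varepsilon/4$ of $z$, then
$$B(w,\rho-\varepsilon/2)\subset B(z,\rho)\subset B(w,\rho+\varepsilon/4).$$
Under the first hypothesis, the smallest disc meets $\mathcal W_\theta$. Under the second, $B(w,\rho+\varepsilon/2)$ misses $\mathcal W_{\theta'}$. Apply Theorem 1 to these finitely many discs. ∎

*Proof of Proposition 3.* Facts (A) and (B) also hold for the orbit of $q$ in place of $\Gamma$. For every large $N$, they give an arc $J\subset\gamma$ containing $z$ that satisfies (i) and (ii) of Lemma 9, with $f^Nq$ in place of $q$. Each of the finitely many points of this orbit is visible by Lemma 11. The proof of Lemma 10 then gives an oscillation of at least $c$ on $J$, and $\operatorname{diam}J\le C\kappa^N$. ∎

### 3.4 Singular features and the Hénon examples

*Proof of Proposition 4(a).* In $\operatorname{int}\mathcal R$, the function $\mathcal D_N^+$ is analytic away from the curves $f^{-n}\{x=y\}$ and $f^{-n}\partial\mathcal R$, for $0\le n\le N$. Suppose that one of these curves meets $W^s(q)$ in an uncountable set. By analyticity, the whole complex stable manifold of $f^nq$ lies in $\{x=y\}$ or in $\{x^2+y^2=r^2\}$.

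On both of these complex curves, $|y|/|x|\to1$ at infinity. However, (9) applied to $f^{-1}$ shows that the stable manifold contains a sequence tending to infinity with $|y|/|x|\to\infty$. This is a contradiction. ∎

*Proof of Proposition 4(b).* Let $F(x)=3/2-x^2$, $I_1=[-0.79,0.75]$ and $I_2=[0.87,1.51]$. Then
$$F(I_1)=[0.8759,1.5]\subset\operatorname{int}I_2,\qquad F(I_2)=[-0.7801,0.7431]\subset\operatorname{int}I_1 .$$
Put $\mathcal T=(I_1\times I_2)\cup(I_2\times I_1)$. For $(A,B)$ near $(3/2,0)$, the map $f$ sends each of these two rectangles into the other, and $f^2(\mathcal T)\subset\operatorname{int}\mathcal T$. The set $\mathcal T$ lies in $\operatorname{int}\mathcal R$ and misses the diagonal. Orbits in $\mathcal T$ are therefore never stopped, and none of their increments vanishes. So every $\mathcal D_N^+$ is analytic on $\operatorname{int}\mathcal T$.

Direct evaluation gives $F^4(\pm0.1)>0.53$ and $F^4(\pm0.4)<-0.49$. Consider the rectangles $[0.1,0.4]\times I_2$ and $[-0.4,-0.1]\times I_2$. For $(A,B)$ near $(3/2,0)$, the map $f^4$ sends each of them into $I_1\times I_2$. One vertical side goes to $\{x>0.4\}$ and the other to $\{x<-0.4\}$.

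Every curve joining the vertical sides of either rectangle thus has an image containing such a curve for both rectangles. All one-sided itineraries occur, so $f|_{\mathcal T}$ has positive entropy. Invariant measures on $\mathcal T$ are supported in its interior. The variational principle and (K) now give a horseshoe in $\operatorname{int}\mathcal T$. ∎

We finish with the three parameter pairs of [4].

For $A=9.5$ and $B=-1$, the set $\Lambda$ is a horseshoe with entropy $\log2$ [22]. For every $p$, the gradient has growth rate exactly $\log2$ on each disc that meets $W^s(\Lambda)$ and has closure in $\operatorname{int}\mathcal R$. The rate is zero if the closure of the disc misses $W^s(\Lambda)$.

For $A=0.298$ and $B=1$, the computations in [4] show regular islands alongside chaos. Formula (2) applies without any separate analysis of this mixed phase space.

For $A=1.4$ and $B=0.3$, the entropy exceeds $0.46$ by the validated computation in [23]. By Corollary 2(ii), all but an exponentially small fraction of the backward gradient on a disc containing $\Lambda$ lies in any prescribed neighborhood of the closure of the unstable manifolds of horseshoes. This gives a rigorous counterpart to the extraction of the strange attractor in [4].

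## 4. Conclusions

The VIN-DLD does reveal invariant manifolds, and it does so through the growth of its gradient. For every Hénon map, the local growth rate is the entropy carried by the stable manifolds that cross the window. This gives a detection criterion with no false positives and no false negatives for the closure of the stable manifolds of horseshoes. It also justifies extracting them by thresholding the locally integrated gradient, and it turns the descriptor into a local measure of topological entropy. By contrast, the non-differentiable points meet each stable manifold of a saddle in at most a countable set, and they can stay away from a horseshoe for all $N$.

The results have three limitations. They are asymptotic, and give no explicit $N$ beyond which the rates are observed. They concern the exact variation, which a fixed grid resolves only up to a finite $N$. Finally, they treat $\mathcal D_N^+$ and $\mathcal D_N^-$ separately. For the sum, the triangle inequality and (2) give the rate $\max(h^s(U),h^u(U))$ whenever these two numbers differ. When they are equal, we obtain only the upper bound.

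## References

1. J. A. Jiménez Madrid, A. M. Mancho, Distinguished trajectories in time dependent vector fields, *Chaos* 19 (2009), 013111.
2. S. Wiggins, V. J. García-Garrido, Painting the phase portrait of a dynamical system with the computational tool of Lagrangian descriptors, *Notices Amer. Math. Soc.* 69 (2022), 936–949.
3. C. Lopesino, F. Balibrea, S. Wiggins, A. M. Mancho, Lagrangian descriptors for two dimensional, area preserving, autonomous and nonautonomous maps, *Commun. Nonlinear Sci. Numer. Simul.* 27 (2015), 40–51.
4. V. J. García-Garrido, An extension of discrete Lagrangian descriptors for unbounded maps, arXiv:1908.04871.
5. G. G. Carlo, F. Borondo, Lagrangian descriptors for open maps, arXiv:1910.10577.
6. V. J. García-Garrido, Unveiling the fractal structure of Julia sets with Lagrangian descriptors, *Commun. Nonlinear Sci. Numer. Simul.* 91 (2020), 105417.
7. J. Daquin, R. Pédenon-Orlanducci, M. Agaoglou, G. García-Sánchez, A. M. Mancho, Global dynamics visualisation from Lagrangian descriptors, arXiv:2206.04467.
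8. M. Hillebrand et al., Quantifying chaos using Lagrangian descriptors, arXiv:2208.09853.
9. J. Jiménez-López, V. J. García-Garrido, A simple chaos indicator based on the Lagrangian descriptor difference of neighboring orbits, arXiv:2506.16660; Trajectory arclength reveals chaos, arXiv:2602.07660.
10. A. Ruiz-Herrera, Some examples related to the method of Lagrangian descriptors, *Chaos* 25 (2015), 063112.
11. Y. Yomdin, Volume growth and entropy, *Israel J. Math.* 57 (1987), 285–300.
12. S. Newhouse, Entropy and volume, *Ergodic Theory Dynam. Systems* 8* (1988), 283–299.
13. O. Kozlovski, An integral formula for topological entropy of $C^\infty$ maps, *Ergodic Theory Dynam. Systems* 18 (1998), 405–424.
14. Y. Zang, Entropy formula for surface diffeomorphisms, arXiv:2602.10033.
15. A. de Carvalho, M. Paternain, Monotone quotients of surface diffeomorphisms, arXiv:math/0211050.
16. J. Buzzi, S. Crovisier, O. Sarig, Measures of maximal entropy for surface diffeomorphisms, *Ann. of Math.* 195 (2022), 421–508.
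17. M. Ghisi, M. Gobbino, Higher order Glaeser inequalities and optimal regularity of roots of real functions, *Ann. Sc. Norm. Super. Pisa Cl. Sci.* 12 (2013), 1001–1021.
18. D. Burguet, Symbolic extensions in intermediate smoothness on surfaces, *Ann. Sci. Éc. Norm. Supér.* 45 (2012), 337–362.
19. A. Katok, B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems*, with a supplement by A. Katok and L. Mendoza, Cambridge University Press, 1995.
20. A. Katok, Lyapunov exponents, entropy and periodic orbits for diffeomorphisms, *Publ. Math. IHÉS* 51 (1980), 137–173.
21. K. Gelfert, Horseshoes for diffeomorphisms preserving hyperbolic measures, arXiv:1411.7424.
22. R. Devaney, Z. Nitecki, Shift automorphisms in the Hénon mapping, *Comm. Math. Phys.* 67 (1979), 137–146.
23. S. Newhouse, M. Berz, J. Grote, K. Makino, On the estimation of topological entropy on surfaces, *Contemp. Math.* 469 (2008), 243–270.
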